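\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A sharp Picone inequality for the $(p,q)$-Laplacian\\ and thresholds for positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Picone inequality for $\Delta_p+\varepsilon\Delta_q$ that holds for all $1<q<p$ under a pointwise comparison of fluxes with an optimal constant. The constant vanishes exactly in the range covered by the inequality of Bobkov and Tanaka. For gradients forming an acute angle, it is at most one exactly when $p\le 2q$. We apply this to the Dirichlet problem for $-\Delta_pu-\Delta_qu=\lambda_1(p)u^{p-1}+\mu u^{q-1}$. In a ball, positive solutions cease to exist at the critical value $\mu=\beta_*$ if and only if $p\le 2q$. This rule fails in general domains: whenever the Bobkov--Tanaka inequality fails and $N\ge p$, there are smooth domains in $\mathbb{R}^N$ in which positive solutions exist with $\mu/\beta_*$ arbitrarily large. This answers a question of Bobkov and Tanaka in the negative.
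\end{abstract}

\section{Picone inequalities}\label{sec:1}

Our standing assumptions are $1<q<p$ and $N\ge2$. In Sections \ref{sec:1} and \ref{sec:2}, $\Omega$ is an arbitrary domain in $\mathbb{R}^N$. We begin with the \textit{Picone inequality} in the form due to Allegretto and Huang.

\begin{theorem}[{\cite[Theorem 1.1]{AH}}]\label{thm:AH}
Let $r>1$, and let $u>0$ and $v\ge0$ be differentiable in $\Omega$. Then
$$
|\nabla u|^{r-2}\nabla u\nabla\left(\frac{v^r}{u^{r-1}}\right)\le|\nabla v|^r,
$$
with equality throughout $\Omega$ if and only if $v/u$ is constant.
\end{theorem}

When an equation containing both $\Delta_p$ and $\Delta_q$ is tested with $v^q/u^{q-1}$, Theorem \ref{thm:AH} controls only the $q$-Laplacian. Brasco and Franzina \cite[Proposition 2.9 and Remark 2.10]{BF} bound the other term by $\frac qp|\nabla v|^p+\frac{p-q}{p}|\nabla u|^p$. If $v$ is an eigenfunction of the $p$-Laplacian, a more useful estimate is
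\begin{equation}\label{eq:BT}
|\nabla u|^{p-2}\nabla u\nabla\left(\frac{v^q}{u^{q-1}}\right)
\le|\nabla v|^{p-2}\nabla v\nabla\left(\frac{v^{q-p+1}}{u^{q-p}}\right),
\end{equation}
since the integral of its right-hand side can then be computed. Il'yasov \cite[Lemma 1]{Il} proved \eqref{eq:BT} in the opposite case $p\le q$. Bobkov and Tanaka determined when it persists for $p>q$, in terms of the set
$$
I(q)=\{p>1:\ (q-1)s^p+qs^{p-1}-(p-q)s+(q-p+1)\ge0\ \text{ for all } s\ge0\}.
$$

\begin{theorem}[{\cite[Theorem 1.8]{BT}}]\label{thm:BT}
Inequality \eqref{eq:BT} holds for all differentiable $u,v>0$ if and only if $p\in I(q)$. It holds for all such $u,v$ with $\nabla u\nabla v\ge0$ if and only if $p\le q+1$.
\end{theorem}

Both conditions force $p\le q+1$. The geometry of the associated resonant energy functional, however, changes only at the larger value $p=2q$; see \cite{BTmin,BTmult} and the recent work \cite{B}. To reach that value we estimate the two Laplacians together. The slack in Theorem \ref{thm:AH} with $r=q$ makes up for the failure of \eqref{eq:BT}, provided the flux of $u$ is not too small. The next lemma quantifies this.

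\begin{lemma}\label{lem:kappa}
For $s\ge0$ and $c\in[-1,1]$, put
\begin{align*}
F(s,c)&=(q-1)s^p+(q-p+1)-c\left(qs^{p-1}-(p-q)s\right),\\
D(s,c)&=(q-1)s^q+1-c\,qs^{q-1}.
\end{align*}
For $c_0\in[-1,1]$, with the convention $\sup\emptyset=0$, define
$$
\kappa(c_0)=\sup\left\{s^{p-1}-s^{q-1}\frac{F(s,c)}{D(s,c)}:\ s>0,\ c_0\le c\le1,\ F(s,c)<0\right\}.
$$
Then $0\le\kappa(c_0)<+\infty$, and:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\kappa(-1)=0$ if and only if $p\in I(q)$; for $c_0\ge0$, $\kappa(c_0)=0$ if and only if $p\le q+1$;
\item $\kappa(-1)\le1$ if and only if $p\in I(q)\cup[2,2q]$; for $c_0\ge0$, $\kappa(c_0)\le1$ if and only if $p\le2q$.
\end{enumerate}
\end{lemma}

Our main result places no restriction on $p>q$.

\begin{theorem}\label{thm:main}
Let $\varepsilon\ge0$ and $c_0\in[-1,1]$, and let $u,v>0$ be differentiable in $\Omega$. At every point where
\begin{equation}\label{eq:hyp}
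\nabla u\nabla v\ge c_0|\nabla u||\nabla v|
\quad\text{and}\quad
\frac{|\nabla u|^{p-1}+\varepsilon|\nabla u|^{q-1}}{u^{p-1}}\ge\kappa(c_0)\,\frac{|\nabla v|^{p-1}}{v^{p-1}},
\end{equation}
we have
\begin{equation}\label{eq:main}
\left(|\nabla u|^{p-2}+\varepsilon|\nabla u|^{q-2}\right)\nabla u\nabla\left(\frac{v^q}{u^{q-1}}\right)
\le|\nabla v|^{p-2}\nabla v\nabla\left(\frac{v^{q-p+1}}{u^{q-p}}\right)+\varepsilon|\nabla v|^q.
\end{equation}
In particular, if $2\le p\le2q$, or if $p\le2q$ and $\nabla u\nabla v\ge0$, then \eqref{eq:main} holds wherever
\begin{equation}\label{eq:flux}
\frac{|\nabla u|^{p-1}+\varepsilon|\nabla u|^{q-1}}{u^{p-1}}\ge\frac{|\nabla v|^{p-1}}{v^{p-1}}.
\end{equation}
For $\varepsilon>0$, the following also hold:
\begin{enumerate}[label={\rm(\Roman*)}]
\item if \eqref{eq:hyp} holds at a point, and either $\kappa(c_0)=0$ or the second inequality in \eqref{eq:hyp} is strict, then equality in \eqref{eq:main} at that point implies $\nabla u/u=\nabla v/v$ there;
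\item the constant $\kappa(c_0)$ in \eqref{eq:hyp} cannot be replaced by any $k\in[0,\kappa(c_0))$. In particular, for $p>2q$, \eqref{eq:flux} does not imply \eqref{eq:main} even if $\nabla u\nabla v=|\nabla u||\nabla v|$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma \ref{lem:kappa} (i), the inequalities of Theorem \ref{thm:BT} are the case $\varepsilon=0$, $\kappa(c_0)=0$ of Theorem \ref{thm:main}. Outside that range some hypothesis on the fluxes is unavoidable, by (II). The value $1$ in Lemma \ref{lem:kappa} (ii) matters because, in a ball, condition \eqref{eq:flux} can be deduced from the equation itself. In applications it therefore costs no extra assumption, and the range $p\le q+1$ becomes $p\le2q$.
\end{remark}

Section \ref{sec:2} contains the proofs of Theorem \ref{thm:main} and Lemma \ref{lem:kappa}. In Section \ref{sec:3} we show that $p\le2q$ is the exact condition for nonexistence of positive solutions beyond the critical parameter in a ball. We also show that $p\in I(q)$ is the exact condition for nonexistence in all domains of a given dimension $N\ge p$.

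\section{Proofs of Theorem \ref{thm:main} and Lemma \ref{lem:kappa}}\label{sec:2}

Let $\mathcal{R}_\varepsilon(u,v)$ denote the right-hand side of \eqref{eq:main} minus its left-hand side. By Young's inequality, $D\ge0$, and $D$ vanishes only at $(s,c)=(1,1)$. Since $F(1,1)=0$, we have $D>0$ wherever $F<0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a point at which \eqref{eq:hyp} holds. As in \cite{BT}, we pass to the logarithmic gradients $\xi=\nabla u/u$ and $\eta=\nabla v/v$. Expanding the derivatives gives
\begin{align*}
v^{-q}\,\mathcal{R}_\varepsilon(u,v)
={}&u^{p-q}\Big((q-1)|\xi|^p+(q-p+1)|\eta|^p-q|\xi|^{p-2}\xi\eta+(p-q)|\eta|^{p-2}\eta\xi\Big)\\
&+\varepsilon\Big((q-1)|\xi|^q+|\eta|^q-q|\xi|^{q-2}\xi\eta\Big).
\end{align*}
If $\eta=0$, this is nonnegative, and it vanishes only for $\xi=0$. If $\eta\ne0$ and $\xi=0$, then \eqref{eq:hyp} forces $\kappa(c_0)=0$. Thus $F(s,1)\ge0$ for all $s>0$, so $q-p+1\ge0$ and $\mathcal{R}_\varepsilon\ge\varepsilon|\nabla v|^q$.

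Suppose now that $\xi,\eta\neq0$, and set
$$
s=\frac{|\xi|}{|\eta|},\qquad c=\frac{\xi\eta}{|\xi||\eta|}\ge c_0,\qquad \tau=(u|\eta|)^{p-q}.
$$
Then
\begin{equation}\label{eq:R}
\mathcal{R}_\varepsilon(u,v)=|\nabla v|^q\left(\tau F(s,c)+\varepsilon D(s,c)\right),
\end{equation}
and the second inequality in \eqref{eq:hyp} reads
\begin{equation}\label{eq:hyp2}
s^{p-1}+\frac{\varepsilon}{\tau}s^{q-1}\ge\kappa(c_0).
\end{equation}
If $F(s,c)\ge0$, then $\mathcal{R}_\varepsilon\ge\varepsilon|\nabla v|^qD(s,c)$, which is positive if $\varepsilon>0$ and $\xi\ne\eta$. If $F(s,c)<0$, then $\kappa(c_0)>0$, and \eqref{eq:hyp2} together with the definition of $\kappa(c_0)$ gives $\varepsilon/\tau\ge-F/D$. Hence $\mathcal{R}_\varepsilon\ge0$, strictly so if \eqref{eq:hyp2} is strict. This proves \eqref{eq:main} and (I). The statement about \eqref{eq:flux} follows from Lemma \ref{lem:kappa} (ii).

For (II), let $0\le k<\kappa(c_0)$. Choose $s>0$ and $c\ge c_0$ with $F(s,c)<0$ and $s^{p-1}-s^{q-1}F/D>k$. Assuming $0\in\Omega$, take
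$$
v=e^{x_1},\qquad u=t\exp\left(s\big(cx_1+\sqrt{1-c^2}\,x_2\big)\right),\qquad t>0.
$$
At the origin $\tau=t^{p-q}$. Choose $t$ so that $\varepsilon/\tau$ is slightly less than $-F/D$. Then the left-hand side of \eqref{eq:hyp2} exceeds $k$, while \eqref{eq:R} is negative. For $p>2q$ we may take $c_0=k=1$, by Lemma \ref{lem:kappa} (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
Put $f(s)=F(s,1)$. Then $f(1)=f'(1)=0$ and
\begin{gather}
f''(s)=(p-1)s^{p-3}\big(p(q-1)(s-1)+2q-p\big),\label{eq:f2}\\
F(s,c)=f(s)+(1-c)s\left(qs^{p-2}-(p-q)\right).\label{eq:Fc}
\end{gather}
Near $(1,1)$ we therefore have $|F|\le C\big((s-1)^2+1-c\big)\le C'D$. So $F/D$ is bounded for bounded $s$. Since $F>0$ for large $s$, uniformly in $c$, the number $\kappa(c_0)$ is finite. It is zero if and only if $F\ge0$ on $[0,+\infty)\times[c_0,1]$.

(i) This part is in essence contained in \cite{BT}. If $p>q+1$, then $F(0,c)<0$, so $\kappa(c_0)>0$ and $p\notin I(q)$. Let $p\le q+1$. By \eqref{eq:f2}, $f$ is concave on $[0,s_0]$ and convex on $[s_0,+\infty)$ for some $s_0\in[0,1)$. As $f(0)\ge0$ and $f(1)=f'(1)=0$, we get $f\ge0$. Also $F(s,0)\ge0$, and $F(\cdot,-1)\ge0$ means precisely that $p\in I(q)$. The claim follows because $F$ is affine in $c$.

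(ii) Let $p\le2q$. The expression in the definition of $\kappa$ equals $1-K/D$, where
$$
K(s,c)=s^{q-1}F(s,c)+(1-s^{p-1})D(s,c).
$$
When this is expanded, the terms with $s^{p+q-1}$ and $s^{p+q-2}$ cancel, and
\begin{align*}
K(s,c)&=1-s^{p-1}-(p-1)s^{q-1}(1-s)+(1-c)s^{q-1}\big(q-(p-q)s\big)\\
&=(p-1)\int_s^1\left(t^{p-2}-s^{q-1}\right)dt+(1-c)s^{q-1}\big(q-(p-q)s\big).
\end{align*}
Let $0<s<1$. The last term is nonnegative since $p-q\le q$. For $t\in(s,1)$ and $\tilde t=1+s-t$, we have $t\tilde t-s=(t-s)(1-t)>0$, whence
$$
t^{p-2}+\tilde t^{\,p-2}\ge t^{2q-2}+\tilde t^{\,2q-2}\ge2(t\tilde t)^{q-1}>2s^{q-1}.
$$
So the integral is positive, and $K(s,c)>0$ for all $s\in(0,1)$ and $c\in[-1,1]$.

Let $s\ge1$. Then $f(s)\ge0$ by \eqref{eq:f2}, and $F(s,0)\ge2q-p\ge0$. Hence $F(s,c)\ge0$ for $c\ge0$. If $p\ge2$, then \eqref{eq:Fc} gives $F(s,c)\ge0$ for every $c$. Together with (i), this proves the ``if'' statements.

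Conversely, $\kappa(c_0)>1$ as soon as $F(s,c)<0$ for some $s\ge1$ and $c\ge c_0$. If $p>2q$, this happens for $c=1$ and $s>1$ close to $1$, because $f''(1)<0$. If $p<2$ and $p\notin I(q)$, then $F(s,-1)<0$ for some $s$. This $s$ exceeds $1$, since for $s\le1$ we have $qs^{p-1}\ge(p-q)s$ and $q-p+1>0$.
\end{proof}

\section{Applications to \texorpdfstring{$(p,q)$}{(p,q)}-Laplace equations}\label{sec:3}

From now on $\Omega$ is smooth and bounded. We write $\lambda_1(r)$ for the first Dirichlet eigenvalue of the $r$-Laplacian. It is simple, and it has an eigenfunction $\varphi_r\in C^1(\overline\Omega)$ that is positive in $\Omega$ and has negative outer normal derivative. Following \cite{BT}, for a weight $m$ we put
$$
\beta_*^m=\frac{\int_\Omega|\nabla\varphi_p|^q\,dx}{\int_\Omega m\varphi_p^q\,dx},
\qquad
\beta_*=\frac{\int_\Omega|\nabla\varphi_p|^q\,dx}{\int_\Omega\varphi_p^q\,dx}.
$$
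Equations and differential inequalities are meant in the weak sense. Radial functions are identified with functions of $r=|x|$.

We shall use the weak comparison principle for the operator $Ly=-\Delta_py-\Delta_qy+V|y|^{p-2}y$ with $0\le V\in L^\infty(\Omega)$. If $y_1\in W_0^{1,p}(\Omega)$, $0\le y_2\in W^{1,p}(\Omega)$ and $Ly_1\le Ly_2$, then $y_1\le y_2$, as one sees by testing with $(y_1-y_2)^+$.

\subsection{General problem in a ball}

For $p\in I(q)$, \cite[Theorem 3.1]{BT} excludes regular positive solutions of $-\Delta_pu-\Delta_qu=f(x,u,\nabla u)$ when $f(x,s,\xi)>\lambda_1(p)s^{p-1}+\beta_*^mm(x)s^{q-1}$. In a ball, and for monotone weights, we obtain this for all $p\le2q$. We require neither strictness, nor symmetry of $u$, nor a boundary condition.

\begin{theorem}\label{thm:super}
Let $p\le2q$ and $\Omega=B_R(0)$. Let $m\in C(\overline\Omega)$ be radial, nonincreasing in $r$, nonnegative and not identically zero. Then no function $u\in W^{1,p}(\Omega)\cap C(\overline\Omega)$ with $u>0$ in $\Omega$ satisfies
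$$
-\Delta_pu-\Delta_qu\ge\lambda_1(p)u^{p-1}+\beta_*^m\,m\,u^{q-1}\quad\text{in }\Omega.
$$
\end{theorem}

\begin{proof}
Suppose that such a $u$ exists. Abbreviate $\lambda=\lambda_1(p)$, $\beta=\beta_*^m$ and $\varphi=\varphi_p$.

\textit{Step 1: a radial supersolution.} Put $u_*(r)=\min_{|x|=r}u(x)$ and $h=\lambda u_*^{p-1}+\beta mu_*^{q-1}$. Define $z\in C^1[0,R]$ by $z(R)=0$, $z'\le0$ and
$$
Q(r):=r^{N-1}\left(|z'|^{p-1}+|z'|^{q-1}\right)=\int_0^rh(t)\,t^{N-1}dt.
$$
Then $z'<0$ on $(0,R]$, and $-\Delta_pz-\Delta_qz=h\le-\Delta_pu-\Delta_qu$. By comparison $z\le u$. Since $z$ is radial, $z\le u_*$, and so
\begin{equation}\label{eq:h}
h\ge\lambda z^{p-1}+\beta mz^{q-1}.
\end{equation}

\textit{Step 2: a property of $\varphi$.} By simplicity $\varphi$ is radial. Hence $\varphi'<0$ on $(0,R]$ and
$$
P(r):=r^{N-1}|\varphi'|^{p-1}=\lambda\int_0^r\varphi^{p-1}t^{N-1}dt.
$$
The function $Y=(|\varphi'|/\varphi)^{p-1}$ is increasing. This reflects the log-concavity of $\varphi$ \cite{Sak}, and it can be checked directly. On $(0,R)$,
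$$
Y'=\lambda-\frac{N-1}{r}Y+(p-1)Y^{p/(p-1)},
$$
and both $Y/r$ and $Y'$ tend to $\lambda/N$ as $r\to0$. At a first zero of $Y'$ we would have $Y''=(N-1)Y/r^2>0$, which is impossible.

Consequently the derivative of
$$
\Psi(r)=\int_0^r\left(\beta m\varphi^q-|\varphi'|^q\right)t^{N-1}dt
=\int_0^r\left(\beta m-Y^{q/(p-1)}\right)\varphi^q\,t^{N-1}dt
$$
can change sign only once, from positive to negative. By the definition of $\beta$ we have $\Psi(0)=\Psi(R)=0$. Thus $\Psi\ge0$ on $[0,R]$.

\textit{Step 3: the flux condition propagates.} Consider
$$
X=Q\,\frac{\varphi^q}{z^{q-1}}-P\,\frac{\varphi^{q-p+1}}{z^{q-p}}
=\varphi^qz^{p-q}\left(\frac{Q}{z^{p-1}}-\frac{P}{\varphi^{p-1}}\right).
$$
The quotients $\varphi/z$ and $z/\varphi$ are bounded, so $X$ is continuous on $[0,R]$ with $X(0)=X(R)=0$. Differentiating and using \eqref{eq:h}, we obtain
\begin{equation}\label{eq:X}
X'=r^{N-1}\left(\frac{h\varphi^q}{z^{q-1}}-\lambda\varphi^qz^{p-q}-|\varphi'|^q+\mathcal{R}_1(z,\varphi)\right)
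\ge\Psi'+r^{N-1}\mathcal{R}_1(z,\varphi).
\end{equation}
The inequality $X(r)>0$ says exactly that \eqref{eq:flux} holds strictly for the pair $(z,\varphi)$ with $\varepsilon=1$. It is true for small $r>0$, because $m(0)>0$ and therefore
$$
\lim_{r\to0}\frac{Q}{r^Nz^{p-1}}=\frac{h(0)}{Nz(0)^{p-1}}>\frac\lambda N=\lim_{r\to0}\frac{P}{r^N\varphi^{p-1}}.
$$
Let $r_1$ be the first zero of $X$ in $(0,R]$. Since $\nabla z\nabla\varphi\ge0$ and $p\le2q$, Theorem \ref{thm:main} gives $\mathcal{R}_1(z,\varphi)\ge0$ on $(0,r_1)$.

Near $r=0$ we have $|z'|=O(r^{1/(q-1)})$, whereas $|\varphi'|$ is comparable to $r^{1/(p-1)}$. So $z'/z\ne\varphi'/\varphi$ for small $r>0$, and $\mathcal{R}_1(z,\varphi)>0$ there by Theorem \ref{thm:main} (I). Integrating \eqref{eq:X} over $(0,r_1)$ yields $0=X(r_1)>\Psi(r_1)\ge0$, a contradiction.
\end{proof}

\subsection{Eigenvalue-type problem}

We turn to the resonant problem
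\begin{equation}\label{eq:D}
\left\{
\begin{aligned}
-\Delta_pu-\Delta_qu&=\lambda_1(p)|u|^{p-2}u+\mu|u|^{q-2}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Let $\widetilde\mu$ be the supremum of those $\mu$ for which \eqref{eq:D} has a positive solution. The following facts are known.
\begin{enumerate}[label={\rm(K\arabic*)}]
\item A nonzero nonnegative solution belongs to $C^1(\overline\Omega)$, is positive in $\Omega$, and has negative outer normal derivative \cite[Remark 1.1]{BTmult}.
\item One has $\lambda_1(q)<\beta_*\le\widetilde\mu<+\infty$. A positive solution exists for $\lambda_1(q)<\mu<\widetilde\mu$, and none exists for $\mu\le\lambda_1(q)$ \cite[Section 3, Theorem 3.3]{BT}.
\item If $p>2q$ and $\partial\Omega$ is connected, then $\widetilde\mu>\beta_*$ \cite[Theorem 1.11]{BTmult}.
\item $\varphi_p$ is not an eigenfunction of the $q$-Laplacian \cite[Proposition 13]{BTmin}.
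\end{enumerate}
By \cite[Theorem 3.2]{BT}, $\widetilde\mu=\beta_*$ if $p\in I(q)$, or if $p\le q+1$ and $\Omega$ is a ball. In \cite[Section 1.3]{BTmult}, Bobkov and Tanaka ask whether $\widetilde\mu=\beta_*$ for all $p\le2q$ and all $\Omega$. They also ask whether a positive solution can exist at $\mu=\beta_*$ when $\widetilde\mu=\beta_*$. For balls we can answer both questions.

\begin{theorem}\label{thm:ball}
Let $\Omega$ be a ball. Then $\widetilde\mu=\beta_*$ if and only if $p\le2q$. In that case \eqref{eq:D} has a positive solution if and only if $\lambda_1(q)<\mu<\beta_*$.
\end{theorem}

\begin{proof}
If $p\le2q$, then (K1) and Theorem \ref{thm:super} with $m\equiv1$ exclude positive solutions for $\mu\ge\beta_*$. The remaining assertions are (K2) and (K3).
\end{proof}

For general domains the threshold is different.

\begin{theorem}\label{thm:domains}
The following alternative holds.
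\begin{enumerate}[label={\rm(\roman*)}]
\item If $p\in I(q)$, then in every $\Omega$ problem \eqref{eq:D} has a positive solution if and only if $\lambda_1(q)<\mu<\beta_*$.
\item If $p\notin I(q)$ and $N\ge p$, then for every $L>1$ there is a smooth bounded domain $\Omega\subset\mathbb{R}^N$ with $\widetilde\mu>L\beta_*$. It can be obtained from a ball by removing finitely many disjoint closed balls.
\end{enumerate}
\end{theorem}

\begin{remark}
In (i), only the exclusion of $\mu=\beta_*$ goes beyond \cite{BT}. Part (ii) shows that for $N\ge p$ the supremum of $\widetilde\mu/\beta_*$ over all domains equals $1$ if $p\in I(q)$ and $+\infty$ otherwise. It gives counterexamples with $p<2q$ for every $q>1$, because $q+1\notin I(q)$ by \cite[Lemma 1.6]{BT}. One example is $q=2$, $p=N=3$. A planar one is $q=1.05$, $p=1.3$, where $F(60,-1)<0$, as observed in \cite{BT}. We do not determine the corresponding threshold in a fixed dimension $N<p$.
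\end{remark}

Two auxiliary results are needed for (ii). The first is a radial counterexample for an equation with a potential. Its key ingredient is a thin shell in which two gradients point in opposite directions, with a ratio that violates \eqref{eq:BT}. Across that shell, the analogue of the quantity $X$ from the proof of Theorem \ref{thm:super} decreases by an arbitrarily large factor.

\begin{proposition}\label{prop:model}
Let $p\notin I(q)$ and $L>1$. There exist a ball $B$, a potential $U\in L^\infty(B)$, a number $\bar\mu$, and functions $\phi,\bar u\in C^1(\overline B)$ such that $\phi>0$ in $B$, $\phi=0$ on $\partial B$, $\bar u>0$ on $\overline B$, and
$$
-\Delta_p\phi+U\phi^{p-1}=0,\qquad
-\Delta_p\bar u-\Delta_q\bar u+U\bar u^{p-1}\ge\bar\mu\,\bar u^{q-1},\qquad
\bar\mu>L\,\frac{\int_B|\nabla\phi|^q\,dx}{\int_B\phi^q\,dx}.
$$
\end{proposition}

\begin{proof}
All functions below are radial. Their fluxes are absolutely continuous in $r$ and vanish at $r=0$, so it suffices to verify the relations for a.e.\ $r$. Write $A(t)=|t|^{p-2}t$.

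Choose $\sigma>0$ with $F(1/\sigma,-1)<0$, and put
$$
\omega_*=1+\sigma^{p-1},\qquad\gamma_0=\frac{1+(p-1)\sigma^p+p\sigma^{p-1}}{\omega_*}.
$$
A direct expansion gives $\omega_*\big(\gamma_0-q(1+\sigma)\big)=-\sigma^pF(1/\sigma,-1)>0$. We can therefore fix $\gamma$ with
\begin{equation}\label{eq:gamma}
q(1+\sigma)<\gamma<\gamma_0.
\end{equation}

\textit{Step 1: the interior.} Let $a\ge0$ and $b$ be functions such that $A(a)$ and $A(b)$ are Lipschitz and vanish at $r=0$. Set
$$
w=e^{-\int_0^ra},\qquad\phi=e^{-\int_0^rb},\qquad U=\frac{\Delta_p\phi}{\phi^{p-1}},\qquad S=w^p\big(A(a)-A(b)\big).
$$
Then $-U=A(b)'+\frac{N-1}{r}A(b)-(p-1)|b|^p$ is bounded. The same formula with $a$ in place of $b$ gives $-\Delta_pw/w^{p-1}$. Subtracting, we find
\begin{equation}\label{eq:S}
w\left(-\Delta_pw+Uw^{p-1}\right)=S'+\frac{N-1}{r}S+w^p\,\Gamma,
\end{equation}
where $\Gamma=a^p+(p-1)|b|^p-p\,aA(b)\ge0$ by Young's inequality. We choose $a$ and $b$ in three zones so that the right-hand side of \eqref{eq:S} is at least $1$.

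On $[0,1]$, take $A(a)=r$ and $S=3r$; this determines $b$. The right-hand side of \eqref{eq:S} is at least $3N$ there. Put $w_1=w(1)$.

Let $\theta\in(0,1)$ and $\ell\in(0,w_1)$ be small parameters. For $r\ge1$ we prescribe positive Lipschitz functions $\widehat S$ and $\omega$ on $[\theta\ell,w_1]$, with $\widehat S(w_1)=3$ and $\omega(w_1)=3w_1^{-p}$. We continue $w$ by solving
$$
w'=-aw,\qquad A(a)=\frac{\widehat S(w)}{\omega(w)\,w^p},\qquad\text{and set}\quad A(b)=\big(1-\omega(w)\big)A(a).
$$
Then $a$ and $b$ are continuous at $r=1$, and $S=\widehat S(w)$. Define $r_1<r_2$ by $w(r_1)=\ell$ and $w(r_2)=\theta\ell$.

For $y\in[\ell,w_1]$ take $\widehat S(y)=3$, and require $\omega(\ell)=\omega_*$. Changing variables, we get
$$
r_1-1=\int_\ell^{w_1}\left(\frac{y\,\omega(y)}{3}\right)^{\frac1{p-1}}dy,
\qquad
\int_1^{r_1}(a-b)\,dr=\int_\ell^{w_1}\Big(1-A^{-1}\big(1-\omega(y)\big)\Big)\frac{dy}{y}.
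$$
Choose $\omega$ no larger than the maximum of its endpoint values, and very close to zero outside very short intervals at the endpoints. Then both integrals are at most $1$. On $(1,r_1)$ the right-hand side of \eqref{eq:S} is at least $3(N-1)/r\ge1$.

For $y\in[\theta\ell,\ell]$ take $\omega(y)=\omega_*$ and $\widehat S(y)=3(y/\ell)^\gamma$. On $(r_1,r_2)$ we then have
$$
b=-\sigma a,\qquad S'=-\gamma aS,\qquad w^p\Gamma=\gamma_0aS,\qquad S\ge3\theta^\gamma,\qquad a^{p-1}\ge\frac{3\theta^\gamma}{\omega_*\ell^p}.
$$
Also $\int_{r_1}^{r_2}a\,dr=\log(1/\theta)$. Hence, if $\ell$ is small in terms of $\theta$, then $r_2-r_1\le1$ and the right-hand side of \eqref{eq:S} is at least $(\gamma_0-\gamma)aS\ge1$.

Since $w\le1$, we have shown that $r_2\le3$ and $-\Delta_pw+Uw^{p-1}\ge1$ on $(0,r_2)$. Furthermore,
$$
\log\frac{\phi(r_2)}{w(r_2)}=\int_0^{r_2}(a-b)\,dr\le C+(1+\sigma)\log\frac1\theta,
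$$
where $C$ does not depend on $\theta$, $\ell$ or $\omega$. Multiply $\phi$ by a constant so that $\phi(r_2)=w(r_2)=:k$; this does not affect $U$. The contribution of $[0,1]$ alone then gives
$$
J:=\int_0^{r_2}\phi^qr^{N-1}dr\ge C^{-1}\theta^{q(1+\sigma)},
$$
with another such constant $C$. On the other hand, $S(r_2)=3\theta^\gamma$. By \eqref{eq:gamma}, we may fix $\theta$, then $\ell$, and then $\omega$, so that
\begin{equation}\label{eq:J}
J>2\cdot5^NL\,S(r_2).
\end{equation}

Finally, $-\Delta_qw=r^{1-N}\big(r^{N-1}(aw)^{q-1}\big)'$ is bounded below on $(0,r_2)$. Indeed, on $(0,1)$ the factor $r^{N-1}a^{q-1}$ is increasing and $w$ is $C^1$, while on $[1,r_2]$ the function $aw$ is positive and Lipschitz. So for all small $\varepsilon>0$ we have, on $(0,r_2)$,
\begin{equation}\label{eq:half}
-\Delta_pw-\varepsilon\Delta_qw+Uw^{p-1}\ge\tfrac12.
\end{equation}

\textit{Step 2: a boundary layer.} We continue $\phi$ steeply down to zero while keeping $w$ positive. For a large number $M$, put
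$$
\nu=\frac{r_2^{N-1}S(r_2)}{k},\qquad\varepsilon=\frac{4\nu}{r_2^{N-1}M^{q-1}},\qquad P_1=r_2^{N-1}M^{p-1},\qquad r_3=r_2+\frac{2k}{M}\le4.
$$
Consider the fluxes
$$
P=-r^{N-1}A(\phi'),\qquad Q=-r^{N-1}\big(A(w')+\varepsilon|w'|^{q-2}w'\big).
$$
Their values $P_0,Q_0$ at $r_2$ satisfy $P_0<0<Q_0$ and $Q_0-P_0=\nu+O(\varepsilon)$. Extend $\phi$ and $w$ continuously to $[r_2,r_3]$ by prescribing
$$
P=P_0+(P_1-P_0)\chi_\delta,\qquad Q=Q_0+(P_1-P_0+\nu)\chi_\delta+4^{N-1}(r-r_2),
$$
where $\chi_\delta(r)=\min\{1,(r-r_2)/\delta\}$ for $\delta>0$, and $\chi_0\equiv1$. Since $Q>0$, the function $w$ is decreasing.

First let $\delta=0$. Then $-\phi'=M(r_2/r)^{(N-1)/(p-1)}\in(M/2,M]$ for large $M$, so $\phi$ has a simple zero $R\in(r_2,r_3)$. For large $M$ we also have
$$
Q-P\le3\nu<4\nu\le\varepsilon r^{N-1}|\phi'|^{q-1}\quad\text{on }(r_2,r_3).
$$
Hence $|w'|<|\phi'|$, and so $w(R)>0$. Moreover,
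$$
\varepsilon\int_{r_2}^R|\phi'|^qr^{N-1}dr\le\varepsilon\,4^{N-1}M^{q-1}k=4^NS(r_2).
$$
The corresponding integral over $(0,r_2)$ is $O(\varepsilon)$. Thus we can fix $M$ so large that \eqref{eq:half} holds on $(0,r_2)$ and
\begin{equation}\label{eq:layer}
w(R)>0,\qquad\varepsilon\int_0^R|\phi'|^qr^{N-1}dr<5^NS(r_2).
\end{equation}

As $\delta\to0$, the derivatives of $\phi$ and $w$ stay bounded and converge pointwise on $(r_2,r_3]$. Hence, for small $\delta>0$, the function $\phi$ still has a first zero $R\in(r_2+\delta,r_3)$, and \eqref{eq:layer} persists. Now $\phi,w\in C^1[0,R]$. The potential $U=\Delta_p\phi/\phi^{p-1}=-P'/(r^{N-1}\phi^{p-1})$ is bounded, because it vanishes for $r>r_2+\delta$. On $(r_2,R)$,
\begin{align*}
r^{N-1}\left(-\Delta_pw-\varepsilon\Delta_qw+Uw^{p-1}\right)&=Q'-(w/\phi)^{p-1}P'\\
&=4^{N-1}+\chi_\delta'\Big[\nu+(P_1-P_0)\big(1-(w/\phi)^{p-1}\big)\Big].
\end{align*}
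On $[r_2,r_2+\delta]$ we have $w/\phi=1+O(\delta)$, so the bracket is positive there for small $\delta$. Therefore \eqref{eq:half} holds in the whole ball $B=B_R(0)$.

Put $\bar u=\varepsilon^{-1/(p-q)}w$ and $\bar\mu=1/(2\varepsilon)$. Since $w\le1$, \eqref{eq:half} gives the required inequality for $\bar u$. By \eqref{eq:layer} and \eqref{eq:J},
$$
L\,\frac{\int_B|\nabla\phi|^q\,dx}{\int_B\phi^q\,dx}<\frac{5^NL\,S(r_2)}{\varepsilon J}<\bar\mu.\qedhere
$$
\end{proof}

The second auxiliary result replaces the potential by small holes. This is the ``strange term'' of Cioranescu and Murat \cite{CM}; see \cite{AB,DM} for the nonlinear theory. The idea is classical, and we include a proof of the version we need. Its assertion (b) says that the holes do not contribute to the $q$-energy. Functions in $W_0^{1,p}(\Omega_n)$ are extended by zero.

\begin{lemma}\label{lem:holes}
Let $p\le N$, let $B$ be a ball, and let $V\in L^\infty(B)$ with $V\ge1$. Put
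$$
\mathcal{E}(v)=\int_B\big(|\nabla v|^p+V|v|^p\big)\,dx.
$$
There are domains $\Omega_n$, each obtained by removing from $B$ finitely many disjoint closed balls contained in $B$, with the following properties, which also hold along any subsequence.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $v_n\in W_0^{1,p}(\Omega_n)$ and $v_n\rightharpoonup v$ in $W_0^{1,p}(B)$, then $\liminf\|\nabla v_n\|_p^p\ge\mathcal{E}(v)$.
\item If, in addition, $\|\nabla v_n\|_p^p\to\mathcal{E}(v)$, then $\nabla v_n\to\nabla v$ in $L^q(B)$.
\item For every $v\in C_c^\infty(B)$ there are $v_n\in W_0^{1,p}(\Omega_n)$ with $v_n\rightharpoonup v$ and $\|\nabla v_n\|_p^p\to\mathcal{E}(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{Q}=(-\frac12,\frac12)^N$ and $\vartheta_n=1/(n+2)$. The trace and Poincar\'e inequalities provide constants $C_n$ such that
\begin{equation}\label{eq:trace}
\fint_{\partial B_{\vartheta_n}(0)}\Big|y-\fint_{\mathcal{Q}}y\Big|^p\le C_n\int_{\mathcal{Q}}|\nabla y|^p\,dx\quad\text{for all }y\in W^{1,p}(\mathcal{Q}).
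\end{equation}
Choose $d_n\to0$ with $C_nd_n^p\to0$, and put $\rho=\vartheta_nd_n$. Let $\mathcal{Q}_i=x_i+d_n\mathcal{Q}$, with $x_i\in d_n\mathbb{Z}^N$, be those lattice cubes that lie in $B$. Because $p\le N$, the capacity
$$
\operatorname{cap}(r)=|\mathbb{S}^{N-1}|\left(\int_r^\rho t^{-\frac{N-1}{p-1}}\,dt\right)^{1-p}
$$
takes every positive value as $r$ ranges over $(0,\rho)$. Define $r_i$ by $\operatorname{cap}(r_i)=c_i:=\int_{\mathcal{Q}_i}V\,dx$, and set
$$
\Omega_n=B\setminus\bigcup_i\overline{B_{r_i}(x_i)},\qquad H_n=\bigcup_iB_\rho(x_i).
$$
Note that $|H_n|\le C\vartheta_n^N\to0$.

(a) Since $|H_n|\to0$, we have $\mathbf{1}_{B\setminus H_n}\nabla v_n\rightharpoonup\nabla v$ in $L^p(B)$. Hence
\begin{equation}\label{eq:out}
\liminf\int_{B\setminus H_n}|\nabla v_n|^p\,dx\ge\int_B|\nabla v|^p\,dx.
\end{equation}
H\"older's inequality along the rays from $x_i$ gives
$$
\int_{B_\rho(x_i)}|\nabla v_n|^p\,dx\ge c_i\fint_{\partial B_\rho(x_i)}|v_n|^p.
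$$
Let $\tilde v_n$ equal the mean of $v_n$ on each $\mathcal{Q}_i$, and zero elsewhere. By the Poincar\'e inequality and Rellich's theorem, $\tilde v_n\to v$ in $L^p(B)$. Therefore $\sum_ic_i|\tilde v_n(x_i)|^p=\int_BV|\tilde v_n|^p\,dx\to\int_BV|v|^p\,dx$. Rescaling \eqref{eq:trace}, we get
$$
\sum_ic_i\fint_{\partial B_\rho(x_i)}|v_n-\tilde v_n|^p\le\|V\|_\infty C_nd_n^p\|\nabla v_n\|_p^p\to0.
$$
Minkowski's inequality now yields
\begin{equation}\label{eq:in}
\liminf\int_{H_n}|\nabla v_n|^p\,dx\ge\int_BV|v|^p\,dx,
\end{equation}
and (a) follows from \eqref{eq:out} and \eqref{eq:in}.

(b) Under this assumption, the integrals in \eqref{eq:out} and \eqref{eq:in} must converge to the respective right-hand sides. By uniform convexity, $\mathbf{1}_{B\setminus H_n}\nabla v_n\to\nabla v$ strongly in $L^p(B)$. Also $\|\nabla v_n\|_{L^q(H_n)}\le|H_n|^{\frac1q-\frac1p}\|\nabla v_n\|_p\to0$.

(c) Let $\zeta_n$ be the continuous function that equals $0$ in the holes, equals $1$ outside $H_n$, and is radial and $p$-harmonic in each annulus $r_i<|x-x_i|<\rho$. Then $0\le\zeta_n\le1$ and $\int_{B_\rho(x_i)}|\nabla\zeta_n|^p\,dx=c_i$. Take $v_n=\zeta_nv$. Clearly $v_n\to v$ in $L^p(B)$, and $\nabla v_n=\nabla v$ outside $H_n$. In $L^p(H_n)$ we have $\nabla v_n-v\nabla\zeta_n\to0$. Finally, $\int_{H_n}|v|^p|\nabla\zeta_n|^p\,dx\to\int_BV|v|^p\,dx$ by the uniform continuity of $v$.
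\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domains}]
(i) Let $u$ be a positive solution with $\mu\ge\beta_*$. By (K1), we may test \eqref{eq:D} with $\varphi_p^q/u^{q-1}$, and the equation for $\varphi_p$ with $\varphi_p^{q-p+1}u^{p-q}$. This gives
$$
\int_\Omega\mathcal{R}_1(u,\varphi_p)\,dx=(\beta_*-\mu)\int_\Omega\varphi_p^q\,dx\le0.
$$
Since $\kappa(-1)=0$, Theorem \ref{thm:main} shows that $\mathcal{R}_1(u,\varphi_p)\equiv0$ and that $u/\varphi_p$ is constant. Then $-\Delta_q\varphi_p=\mu\varphi_p^{q-1}$, contrary to (K4). Together with (K2), this proves (i).

(ii) Take $B,U,\phi,\bar u,\bar\mu$ from Proposition \ref{prop:model}. Put $\lambda=\|U\|_\infty+1$ and $V=U+\lambda$, and let $\Omega_n$ be given by Lemma \ref{lem:holes}. Write $\beta=\|\nabla\phi\|_q^q/\|\phi\|_q^q$, and fix $\mu\in(L\beta,\bar\mu)$.

\textit{Step 1: convergence of the spectral data.} The function $\phi$ is a positive solution of $-\Delta_p\phi+V\phi^{p-1}=\lambda\phi^{p-1}$. As in \cite{AH}, we test this equation with $v^p/\phi^{p-1}$ for $0\le v\in C_c^\infty(B)$, and then use density and Fatou's lemma. For every nonnegative $v\in W_0^{1,p}(B)$ we obtain
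$$
\mathcal{E}(v)-\lambda\|v\|_p^p\ge\int_B\left(|\nabla v|^p-|\nabla\phi|^{p-2}\nabla\phi\nabla\Big(\frac{v^p}{\phi^{p-1}}\Big)\right)dx\ge0.
$$
The last integrand vanishes only where $\nabla(v/\phi)=0$. So $\lambda$ is the minimum of $\mathcal{E}(v)/\|v\|_p^p$, and the nonnegative minimizers are the positive multiples of $\phi$.

Let $\lambda_n$, $\phi_n$ and $\beta_n$ stand for $\lambda_1(p)$, $\varphi_p$ and $\beta_*$ in $\Omega_n$, with the normalization $\|\phi_n\|_p=\|\phi\|_p$. By (c) and density, $\limsup\lambda_n\le\lambda$. By (a), every weak limit point $v$ of $\{\phi_n\}$ satisfies $\mathcal{E}(v)\le\lambda\|v\|_p^p$, and so $v=\phi$. Thus $\phi_n\rightharpoonup\phi$ and $\|\nabla\phi_n\|_p^p\to\mathcal{E}(\phi)$. Using (b), we conclude that
$$
\lambda_n\to\lambda,\qquad\beta_n\to\beta.
$$
In particular, $\mu>L\beta_n$ for large $n$. It remains to find a positive solution of \eqref{eq:D} in $\Omega_n$ with this $\mu$.

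\textit{Step 2: a truncated problem.} Put $T(x,s)=\min\{s^+,\bar u(x)\}$ and $f_n=\lambda_nT^{p-1}+\mu T^{q-1}$. Define $f_\infty$ in the same way with $\lambda$ in place of $\lambda_n$. These functions are bounded uniformly in $n$. Let $u_n$ minimize
$$
E_n(v)=\frac1p\|\nabla v\|_p^p+\frac1q\|\nabla v\|_q^q-\int_B\int_0^{v(x)}f_n(x,s)\,ds\,dx
$$
over $W_0^{1,p}(\Omega_n)$. Then $u_n\ge0$ and
\begin{equation}\label{eq:un}
-\Delta_pu_n-\Delta_qu_n=f_n(x,u_n)\quad\text{in }\Omega_n.
\end{equation}
For small $t>0$ we have $E_n(t\phi_n)=\frac{t^q}{q}(\beta_n-\mu)\|\phi_n\|_q^q<0$. Hence $u_n\not\equiv0$, and $\{u_n\}$ is bounded in $W_0^{1,p}(B)$. Pass to a subsequence with $u_n\rightharpoonup u_\infty$.

Let $E_\infty$ be defined like $E_n$, with $\mathcal{E}(v)$ in place of $\|\nabla v\|_p^p$ and $f_\infty$ in place of $f_n$. For $v\in C_c^\infty(B)$ and $v_n$ as in (c), Lemma \ref{lem:holes} gives
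$$
E_\infty(u_\infty)\le\liminf E_n(u_n)\le\lim E_n(v_n)=E_\infty(v).
$$
So $u_\infty$ minimizes $E_\infty$ over $W_0^{1,p}(B)$, and therefore
$$
-\Delta_pu_\infty-\Delta_qu_\infty+Vu_\infty^{p-1}=f_\infty(x,u_\infty)\le\lambda\bar u^{p-1}+\mu\bar u^{q-1}.
$$
Since $\mu<\bar\mu$, there is $\delta\in(0,\min\bar u)$ with $V\big(\bar u^{p-1}-(\bar u-\delta)^{p-1}\big)\le(\bar\mu-\mu)\bar u^{q-1}$. By Proposition \ref{prop:model},
$$
-\Delta_p(\bar u-\delta)-\Delta_q(\bar u-\delta)+V(\bar u-\delta)^{p-1}\ge\lambda\bar u^{p-1}+\mu\bar u^{q-1}.
$$
The comparison principle yields $u_\infty\le\bar u-\delta$.

\textit{Step 3: removing the truncation.} We use Stampacchia's level set method \cite{St}. For $l\in[0,\delta]$, put
$$
y_l=(u_n-\bar u+l)^+,\qquad G_l=\{y_l>0\},\qquad\Phi_n(l)=\int_By_l\,dx.
$$
Since $0\le y_l\le u_n$, we have $y_l\in W_0^{1,p}(\Omega_n)$. The constants below do not depend on $n$ or $l$. As $\nabla\bar u$ is bounded, for every $\Lambda>0$ there is $C_\Lambda$ such that
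$$
\left(|\xi|^{p-2}+|\xi|^{q-2}\right)\xi\,(\xi-\nabla\bar u)\ge\Lambda|\xi-\nabla\bar u|-C_\Lambda\quad\text{for all }\xi\in\mathbb{R}^N.
$$
Testing \eqref{eq:un} with $y_l$ and using the Poincar\'e inequality in $W_0^{1,1}(B)$, we get
$$
\Lambda\|\nabla y_l\|_1-C_\Lambda|G_l|\le C\|y_l\|_1\le C'\|\nabla y_l\|_1.
$$
With $\Lambda=C'+1$ this gives $\|\nabla y_l\|_1\le C|G_l|$. By the H\"older and Sobolev inequalities,
$$
\Phi_n(l)\le C|G_l|^{1+1/N}=C\,\Phi_n'(l)^{1+1/N}\quad\text{for a.e. }l\in(0,\delta).
$$
The function $\Phi_n$ is Lipschitz and nondecreasing. If $\Phi_n(0)>0$, it follows that $\big(\Phi_n^{1/(N+1)}\big)'\ge c>0$ a.e.\ on $(0,\delta)$, and hence $\Phi_n(\delta)\ge(c\delta)^{N+1}$. But
$$
\Phi_n(\delta)\to\int_B(u_\infty-\bar u+\delta)^+dx=0.
$$
So for large $n$ we have $\Phi_n(0)=0$, that is, $u_n\le\bar u$. For such $n$, equation \eqref{eq:un} is \eqref{eq:D} in $\Omega_n$, and $u_n$ is positive by (K1). Thus $\widetilde\mu\ge\mu>L\beta_*$ in the domain $\Omega_n$.
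\end{proof}

\end{document}
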